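\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem*{thm*}{THEOREM}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\madm}{m_{\mathrm{ADM}}}
\newcommand{\p}{\partial}

\begin{document}

\title{On the Stationary Spacetimes of a Single Point Charge:\\ Uniqueness without Symmetry}
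\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tahvildar-Zadeh constructed, for a class of nonlinear electromagnetic theories, a point-charge spacetime with a conical singularity, and proved that it is unique among spherically symmetric solutions. We remove the symmetry assumption. We consider stationary, asymptotically flat solutions whose singularity is a cone over an arbitrary Riemannian two-sphere. Under two energy conditions, such a solution is static and has no magnetic field, so that it cannot spin. Its field energy is at most the flat-space self-energy of the charge, and its ADM mass is at least that self-energy. Energy and mass agree only for the spherically symmetric solution. For Born--Infeld theory, and for every law satisfying one further monotonicity condition, they always agree, and the spherically symmetric solution is the only one. No smallness is assumed.
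\end{abstract}

\section{Introduction}

This paper concerns \emph{stationary} solutions of the Einstein--Maxwell system
\begin{equation}\label{eq:EM}
\bG_{\mu\nu}=2\,\bT_{\mu\nu},\qquad d\bF=0,\qquad d\bM=0
\end{equation}
that carry one point charge and are not assumed to have any spatial symmetry. Here $\bG$ is the Einstein tensor of a Lorentzian metric $\bg$, $\bF$ and $\bM$ are the Faraday and Maxwell tensors, and $\bT$ is their energy tensor. The relation between $\bM$ and $\bF$, called the \emph{aether law}, is nonlinear. An informal statement of the results closes this introduction.

Born and Infeld \cite{BI} introduced their law in order to give a point charge a finite self-energy, and Hoffmann \cite{Hof} found the corresponding spherically symmetric spacetime. Tahvildar-Zadeh \cite{TZ} identified a class of laws for which the same construction works. For each of them he obtained a \emph{charged-particle spacetime}: a static solution on $\RR^4$ minus a line, with a conical singularity and a bounded electric field, whose ADM mass equals its electrostatic energy. By a theorem of Birkhoff type, he showed that it is unique in the spherically symmetric class.

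That theorem leaves open whether a point charge with so mild a singularity could spin, or carry a magnetic moment or an electric quadrupole. The later work known to us does not decide this. The analysis of the Bianchi identity at the singularity \cite{BKT}, the classification for causal laws \cite{RT}, and the recent Birkhoff theorem \cite{KST} all assume spherical symmetry. The no-go theorems of \cite{CPX,BJS} assume no spatial symmetry, but concern spacetimes without a singularity, hence without a point charge. Israel's theorem \cite{Isr} uses a horizon to supply boundary data, and uses the linear law to express the lapse as a function of the potential. Neither is available here. Nor do the equations force the singularity to be round at leading order (Remark~\ref{rem:cones}).

We prove the following.

\begin{thm*}[Informal version]
Let the aether law agree with Maxwell's for weak fields, have a strictly convex electrostatic Hamiltonian with limiting field strength $J<\infty$, and satisfy the Strong Energy Condition and $B\cdot H>0$ for $B\ne0$. Consider a stationary, asymptotically flat solution on $\RR^4$ minus a line, with charge $q\neq0$ and bounded Faraday tensor, whose singularity is a cone over \emph{any} Riemannian two-sphere. Then:
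\begin{itemize}
\item The solution is static and its magnetic field vanishes. It has no spin and no magnetic moment.
\item Its electrostatic energy $\cE$ satisfies $\cE\le m_*\le\madm$, where $m_*$ is the self-energy of the charge in flat space. If the mass is entirely electric, that is if $\cE=\madm$, then the solution is the charged-particle spacetime.
\item If $\log|E|$ is a concave function of $\log|D|$, as it is for Born--Infeld, then the solution is always the charged-particle spacetime.
\item Such a solution exists if and only if $2J|q|<1$. Throughout this range the charged-particle spacetime has no trapped null geodesics.
\end{itemize}
\end{thm*}

Staticity will follow from the integral identity of Sudarsky and Wald \cite{SW}, which requires a maximal slice. The existence theorems of \cite{Bar84,CW} do not allow a timelike singularity. We round off the cone, as Toulisse \cite{Tou} did in $2+1$ dimensions, and show that Bartnik's gradient estimate \cite{Bar88} holds uniformly in the rounding. The reason is that the charge opens a deficit angle, which makes it shorter to go around the vertex than through it.

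Spherical symmetry will follow from two opposite bounds on the mass. The lower bound adapts Jang's argument \cite{Jang} to a convex law, using the inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. The upper bound comes from the Komar formula and a symmetrization in the manner of Talenti \cite{Tal}. The isoperimetric inequality needed for it is due to Borghini and Fogagnolo \cite{BF} on smooth complete manifolds. We prove it in the presence of the vertex by the method of Cabr\'e and Brendle \cite{Cab,Bre}, an approach suggested in \cite{BF}.

Section 2 sets out the aether laws, and Section 3 the class of spacetimes. Section 4 proves staticity. Section 5 contains the mass formula and the two geometric inequalities, and Section 6 derives spherical symmetry from them. The precise theorem is in Section 7, and Section 8 treats null geodesics.

\section{Nonlinear Electrodynamics}

As in \cite{TZ}, an aether law is a function $\ell(x,y)$, even in $y$, of the invariants $x=\frac14\bF_{\mu\nu}\bF^{\mu\nu}$ and $y=\frac14\bF_{\mu\nu}{*\bF}^{\mu\nu}$. It determines
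\[
*\bM=\ell_x\bF+\ell_y\,{*\bF},\qquad
\bT_{\mu\nu}=\bF_{\mu\lambda}\,{*\bM}_\nu{}^{\lambda}-\ell\,\bg_{\mu\nu}.
\]
The factor $2$ in \eqref{eq:EM} is the normalization in which the formulas of \cite{TZ} for the mass function hold.

In an orthonormal frame with future timelike vector $e_0=n$, put $E_i=\bF_{i0}$ and $\bF_{ij}=\epsilon_{ijk}B^k$, and define $D$ and $H$ from $*\bM$ in the same way. We assume that $\ell$ is smooth and that $(E,B)\mapsto(D,B)$ is a diffeomorphism of its domain onto $\RR^6$. The Hamiltonian $U(D,B)=E\cdot D+\ell$ is then even in $B$, with $E=\p U/\p D$ and $H=\p U/\p B$, and
\begin{equation}\label{eq:T}
\bT_{00}=U,\qquad \bT_{0i}=-(D\times B)_i,\qquad
\bT_{ij}=-E_iD_j-H_iB_j+(B\cdot H-\ell)\delta_{ij}.
\end{equation}
Write $s=|D|$ and $U(D,0)=W(s)$. Thus $W(s)=\zeta(s^2/2)$, where $\zeta$ is the reduced Hamiltonian of \cite{TZ}. When $B=0$ we have $H=0$, $E$ is parallel to $D$, and $|E|=W'(s)$. Set
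\[
p(s)=sW'(s)-W(s),\qquad \kappa(s)=\frac{sW''(s)}{W'(s)}=\frac{d\log|E|}{d\log|D|}.
\]
We shall refer to three conditions.
\begin{itemize}
\item[\bf(H1)] $W(0)=0$, $W''(0)=1$, $W''>0$, and $J:=\lim_{s\to\infty}W'(s)<\infty$.
\item[\bf(H2)] The Strong Energy Condition $E\cdot D+B\cdot H\ge U$ holds, and $B\cdot H>0$ whenever $B\neq0$.
\item[\bf(H3)] $\kappa$ is nonincreasing.
\end{itemize}
Condition (H1) is assumed throughout. It implies $p\ge0$. For smooth laws it follows from conditions (R1), (R5) and the strict form of (R3) in \cite{TZ}. Condition (H2) is needed only to prove staticity. By \eqref{eq:T}, its first part says that the Ricci tensor $\bR$ of a solution has $\bR(n,n)\ge0$. Its second part implies $U(D,B)\ge W(|D|)$.

The Born--Infeld law $U=\sqrt{1+|D|^2+|B|^2+|D\times B|^2}-1$ satisfies all three conditions, since
\[
E\cdot D+B\cdot H-U=\frac{U+|D\times B|^2}{1+U},\qquad
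B\cdot H=\frac{|B|^2+|D\times B|^2}{1+U},\qquad \kappa=\frac1{1+s^2}.
\]
So do its rescalings. More generally, (H3) holds whenever $-\ell|_{B=0}$ is a power series in $|E|^2$ with nonnegative coefficients, because $\log|D|$ is then convex in $\log|E|$.

For $q\ne0$ define
\begin{equation}\label{eq:m}
m(r)=\int_0^r W\!\left(\frac{|q|}{r'^2}\right)r'^2\,dr',\qquad m_*=m(\infty),\qquad f(r)=1-\frac{2m(r)}r .
\end{equation}
By (H1), $m_*$ is finite and $f>1-2J|q|=f(0+)$. When $2J|q|<1$, the \emph{charged-particle spacetime} of \cite{TZ} is the solution
\begin{equation}\label{eq:model}
\bg=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad |D|=|q|/r^2\ \text{with $D$ radial},\qquad B=0 .
\end{equation}
In the notation of that paper, $2J|q|=A\epsilon^2$, where $\epsilon$ is the mass-to-charge ratio. With $s=|q|/r^2$ we have $(r^3W)'=r^2(W-2p)$, and $r^3W$ vanishes at $0$ and at $\infty$. Hence
\begin{equation}\label{eq:virial}
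2\int_0^\infty p\!\left(\frac{|q|}{r^2}\right)r^2\,dr=m_* .
\end{equation}

\section{Stationary Spacetimes with a Point Charge}

Let $\cQ=\RR^3\setminus\{0\}$ and $\rho=|x|$, and let $S_a$ denote the sphere $\rho=a$. We write $O_2(\rho^{-j})$ for a quantity whose $i$-th Cartesian derivatives are $O(\rho^{-j-i})$ for $i\le2$.

\begin{defn}\label{def}
A \emph{stationary point-charge spacetime} is a smooth solution of \eqref{eq:EM} on $\RR\times\cQ$, invariant under $\bK=\p_t$, with metric
\[
\bg=-V^2(dt+\theta)^2+h .
\]
Here $V>0$ is a function, $\theta$ a one-form and $h$ a Riemannian metric on $\cQ$, and $V|\theta|_h<1$, which says that the slice $t=0$ is spacelike. We require:
\begin{itemize}
\item[(a)] As $\rho\to\infty$, $h_{ij}-\delta_{ij}$ and $V-1$ are $O_2(\rho^{-1})$, $\theta=O_2(\rho^{-2})$, and $\bF=O(\rho^{-2})$.
\item[(b)] There are a smooth metric $\sigma$ on the two-sphere and a constant $V_0>0$ such that, with $\iota_a(x)=ax$,
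\[
a^{-2}\iota_a^*h\to d\rho^2+\rho^2\sigma,\qquad \iota_a^*V\to V_0,\qquad a^{-1}\iota_a^*\theta\to0
\]
in $C^2_{\rm loc}(\cQ)$ as $a\to0$. Moreover $\bF=O(1)$ and $\bM=O(\rho^{-2})$ as $\rho\to0$.
\item[(c)] The charge $q=\frac1{4\pi}\int_{S_a}D\cdot\nu\,dA$, computed in the slice $t=0$ with outward normal $\nu$, is not zero.
\end{itemize}
The spacetime is \emph{electrostatic} if $\theta=0$ and $B=0$ on that slice.
\end{defn}

The charge does not depend on $a$, since $d\bM=0$. Replacing $\bF$ by $-\bF$ if necessary, we take $q>0$ in all proofs. We write $\madm$ for the ADM mass of $h$. The decay in (a) allows nonzero angular momentum and magnetic moment. Note that $V$ is bounded above and away from zero, and that $h$ is uniformly equivalent to the Euclidean metric.

The solution \eqref{eq:model} belongs to this class. Indeed, as $r\to0$,
\[
rf'=2(m/r-m')\to0,\qquad r^2f''=-2rf'+4q\,p(s)/s\to0 .
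\]
So (b) holds with $V_0^2=1-2Jq$, $\sigma=V_0^2d\Omega^2$, and $\rho=r/V_0$ near the origin. Taking $\rho=r$ for large $r$ gives (a).

\begin{rem}\label{rem:cones}
Near the charge $W(s)\sim Js$. For the limiting law $W=Js$, \emph{every} cone $d\rho^2+\rho^2\sigma$ with Gauss curvature $K_\sigma>1$ solves the equations \eqref{eq:static} below, with $V=1$ and $D=(K_\sigma-1)(2J\rho^2)^{-1}\p_\rho$. The leading-order equations thus leave a function on the sphere free.
\end{rem}

\begin{lem}\label{lem:cone}
Suppose that (H2) holds or that the spacetime is electrostatic. Then $2J|q|<1$, and the diameter $d_\sigma$ of $\sigma$ is less than $\pi$.
\end{lem}

\begin{proof}
Let $n$ be the unit normal of the slice $t=0$. By (b), $\rho^2\bG(n,n)\to K_\sigma-1$ uniformly as $\rho\to0$. Also $\bG(n,n)=2U\ge2W(|D|)$, so $K_\sigma\ge1$. Jensen's inequality gives
\[
\int_{S_a}U\,dA\ \ge\ |S_a|\,W\!\left(\frac{4\pi q}{|S_a|}\right)\longrightarrow 4\pi Jq\qquad(a\to0).
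\]
By Gauss--Bonnet, $4\pi-\mathrm{Area}(\sigma)\ge8\pi Jq$. Hence $2Jq<1$, and $\sigma$ is not the unit round metric. Myers' theorem and its equality case \cite{Che} give $d_\sigma<\pi$.
\end{proof}

Unrolling the sector over a shortest arc of $\sigma$ gives the following fact, which will be used twice.
\begin{itemize}
\item[$(*)$] In the cone, any two points of $S_L$ are joined by a path of length at most $2L\sin(d_\sigma/2)<2L$ that stays in the region $L\cos(d_\sigma/2)\le\rho\le L$.
\end{itemize}

\section{Staticity}

In this section we assume (H2).

\subsection{Maximal slices}

Consider a graph $S=\{t=u(x)\}$ in a stationary spacetime, and put $\vartheta=\theta+du$. The induced metric is $\bar g=h-V^2\vartheta\otimes\vartheta$, so $S$ is spacelike when $V|\vartheta|_h<1$. Let $n$ be its future unit normal and $k(Z,Z')=\bg(\nabla_Zn,Z')$ its second fundamental form. Bars denote operators of $\bar g$. Decompose $\bK=Nn+Y$ with $Y$ tangent to $S$. Then
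\[
N=\frac V{\sqrt{1-V^2|\vartheta|_h^2}},\qquad |Y|=NV|\vartheta|_h<N .
\]
The graph is maximal, $\operatorname{tr}k=0$, when $u$ is critical for the volume $\int\sqrt{1-V^2|\vartheta|_h^2}\,dv_h$, that is, when
\begin{equation}\label{eq:max}
\dv_h(NV\vartheta)=0 .
\end{equation}
The flow of $\bK$ preserves $\bar g$ and $\operatorname{tr}k$. On a maximal graph the standard variation formulas therefore give
\begin{equation}\label{eq:lapse}
\bar\nabla_{(i}Y_{j)}=-Nk_{ij},\qquad \bar\Delta N=N\big(|k|^2+\bR(n,n)\big).
\end{equation}

The next lemma is Bartnik's interior estimate \cite{Bar88}. We include the proof, which is short in the stationary case, because we need to know what the constant depends on. Norms of spacetime tensors refer to the Riemannian metric $V^2(dt+\theta)^2+h$.

\begin{lem}\label{lem:grad}
Let $S$ be a compact maximal graph, possibly without boundary, in any stationary spacetime. Let $\tau$ be a function with timelike gradient such that $\tau\le\tau_1$ on $S$ and $\tau<0$ on $\p S$. Then $N\le C$ wherever $\tau\ge1$ on $S$. The constant depends only on $\tau_1$, on positive lower bounds for $V$ and $-\bg(\nabla\tau,\nabla\tau)$, and on upper bounds for $V$, $|\bR|$, $|\nabla\bK|$, $|\nabla\tau|$ and $|\nabla^2\tau|$ along $S$.
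\end{lem}

\begin{proof}
The normal $n$ and the unit tangent vectors of $S$ have norm at most $CN$, and $|n\tau|\ge cN$. Since $S$ is maximal,
\[
|\bR(n,n)|+|\bar\Delta\tau|\le CN^2,\qquad
|\bar\nabla\tau|^2=\bg(\nabla\tau,\nabla\tau)+(n\tau)^2\ge cN^2-C .
\]
For $Z$ tangent to $S$ we have $ZN=-k(Z,Y)-\bg(n,\nabla_Z\bK)$. As $k$ is trace-free, its eigenvalues are at most $\sqrt{2/3}\,|k|$ in absolute value. Thus $|\bar\nabla\log N|\le\sqrt{2/3}\,|k|+CN$, whence $|k|^2\ge\frac54|\bar\nabla\log N|^2-CN^2$. By \eqref{eq:lapse},
\[
\bar\Delta\log N\ge\tfrac14|\bar\nabla\log N|^2-CN^2 .
\]
For $j>4$, the function $\log N+j\log\tau$ attains its maximum over $S\cap\{\tau>0\}$ at an interior point. There $\bar\nabla\log N=-j\bar\nabla\tau/\tau$ and the Laplacian is nonpositive, so
\[
(j^2/4-j)(cN^2-C)\le C(\tau_1^2+j\tau_1)N^2 .
\]
For $j$ fixed and large this bounds $N$ at that point. Hence $N\tau^j\le C$ on $S\cap\{\tau>0\}$.
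\end{proof}

\begin{prop}\label{prop:slice}
A stationary point-charge spacetime contains a smooth maximal graph over all of $\cQ$ on which $N$ is bounded and $\int_\cQ|\vartheta|_h^2\,dv_h<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: approximation.} Fix a smooth metric $h_*$ on $\RR^3$ that equals the cone metric for $\rho\ge1/2$. For small $\delta>0$ we modify $(h,V,\theta)$ outside the region $\delta\le\rho\le1/\delta$.

On $\rho\le\delta/2$ replace it by $(\delta^2\iota_{1/\delta}^*h_*,V_0,0)$, and on $\delta/2\le\rho\le\delta$ interpolate with a fixed cutoff function of $\rho/\delta$. Cut $\theta$ off to zero in $1/\delta\le\rho\le2/\delta$. Finally, close up the ball $\rho\le2/\delta$ to a three-sphere, extending $h$ and $V>0$ arbitrarily and $\theta$ by zero.

This gives a smooth stationary metric $\bg_\delta$ over a closed manifold. Its slice $t=0$ is spacelike, and $\int V^2|\theta|^2\le C$ uniformly in $\delta$. Until Step 6 all quantities refer to $\bg_\delta$.

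We solve \eqref{eq:max} by the continuity method, replacing $\theta$ by $\lambda\theta$ with $\lambda\in[0,1]$ and normalizing $u$ to have mean zero. At $\lambda=0$ take $u=0$. The linearized operator is elliptic and in divergence form, so it is an isomorphism between the H\"older spaces of functions with mean zero. This gives openness. For closedness, a spacelike graph has $|du|\le C_\delta$, so Lemma~\ref{lem:grad} with $\tau=t-\min u+1$ gives $N\le C_\delta$. The equation is then uniformly elliptic, and the De Giorgi--Nash and Schauder estimates apply \cite{GT}.

Let $u=u_\delta$ be the solution at $\lambda=1$. The volume is concave in $u$, so $u_\delta$ has at least the volume of $u=0$. Since $a/2\le1-\sqrt{1-a}\le a$ on $[0,1]$,
\begin{equation}\label{eq:energy}
\int V^2|\vartheta|^2\,dv\le2\int V^2|\theta|^2\,dv\le C .
\end{equation}
From now on constants do not depend on $\delta$.

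\emph{Step 2: the far region.} Let $L>12$ be a constant to be chosen. Take $\rho_1\ge4L$ so large that $\bg$ is close to the Minkowski metric for $\rho\ge\rho_1/2$, and let $\rho_1\le|x_0|\le1/(2\delta)$. On the Euclidean ball $B(x_0,2L)$ we have $|du|\le2$, and $\int|du|^2\le C$ by \eqref{eq:energy}, with $C$ independent of $L$.

Suppose $|u(x_1)-u(x_0)|\ge L/4$ for some $x_1$ with $|x_1-x_0|\le L$. The values of $u$ on the balls of radius $L/32$ about $x_0$ and $x_1$ then differ by at least $L/8$, and Poincar\'e's inequality gives $\int|du|^2\ge cL^3$. Fix $L$ so large that this is impossible. Then
\[
\tau=t-u(x_0)+1-\frac{|x-x_0|^2}{3L}
\]
satisfies the hypotheses of Lemma~\ref{lem:grad} over $\bar B(x_0,L)$. Hence $N(x_0)\le C$.

\emph{Step 3: the core.} Let $|x_0|\le\delta$. Magnify lengths by $1/\delta$ and rescale $t$ by $V_0/\delta$, which multiplies $N$ by $1/V_0$. In the new coordinates $|x_0|\le1$, and by (b) the metric tends to $-dt^2+h_*$ in $C^2$ over bounded sets as $\delta\to0$.

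Choose $\eta>0$ with $\sin(d_\sigma/2)<1-2\eta$, and then a new constant $L>3/\eta$ with $L\cos(d_\sigma/2)>1$. Since the graph is spacelike, $(*)$ shows that for small $\delta$ the oscillation of $u$ on $S_L$ is at most $2L(1-2\eta)$. So for at least one choice of sign,
\[
\pm\big(u-u(x_0)\big)\le L(1-2\eta)\quad\text{on all of }S_L .
\]
Let $\hat\rho$ be a smooth function of $\rho$ that vanishes for $\rho\le1$ and satisfies $0\le\hat\rho'\le1$ and $\hat\rho\ge\rho-2$. With the sign just found, put
\[
\tau=\pm\big(t-u(x_0)\big)+1-(1-\eta)\hat\rho .
\]
Its gradient is uniformly timelike, and it is bounded on the graph over $\rho\le L$. On the graph it equals $1$ over $x_0$ and is at most $3-\eta L<0$ over $S_L$. Lemma~\ref{lem:grad} gives $N(x_0)\le C$.

\emph{Step 4: the region between.} On $\delta\le\rho\le\rho_1$ we have $\bg_\delta=\bg$, so $\bR(n,n)\ge0$ by (H2). By \eqref{eq:lapse}, $N$ is subharmonic there. It is bounded on both boundary spheres by Steps 2 and 3.

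\emph{Step 5: the uniform bound.} The maximum principle now gives $N\le C$ on the whole of $\rho\le1/(2\delta)$.

\emph{Step 6: the limit.} By interior elliptic estimates, after subtracting constants, a subsequence of the $u_\delta$ converges smoothly on compact subsets of $\cQ$. The limit solves \eqref{eq:max} for $\bg$, and inherits both the bound on $N$ and \eqref{eq:energy}.
\end{proof}

\subsection{Absence of spin and of magnetic fields}

\begin{prop}\label{prop:static}
Every stationary point-charge spacetime becomes electrostatic after a change of time coordinate $t\mapsto t-u(x)$.
\end{prop}

\begin{proof}
We work on the slice of Proposition~\ref{prop:slice}, to which $D,B,H$ now refer. Since $N$ is bounded, $\bar g$ is uniformly equivalent to $h$, $|B|\le C|\bF|$, and $Y$ is bounded and square integrable.

The one-form $i_\bK\bM$ is closed and descends to the simply connected manifold $\cQ$, so it is exact. On the slice this reads
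\[
NH-Y\times D=\bar\nabla\psi .
\]
At both ends $|d\psi|=O(\rho^{-2})$. Normalizing $\psi$ to vanish at infinity, we get $|\psi|\le C/\rho$ on $\cQ$.

The constraint equations give $\overline{\dv}\,B=0$ and $\bar\nabla^jk_{ij}=2\bT_{0i}=-2(D\times B)_i$. With \eqref{eq:lapse} they yield
\[
\overline{\dv}(\psi B)=NB\cdot H-Y\cdot(D\times B),\qquad
\overline{\dv}(kY)=-N|k|^2-2Y\cdot(D\times B).
\]
Eliminating the last term gives the Sudarsky--Wald identity for this theory:
\begin{equation}\label{eq:SW}
\overline{\dv}(2\psi B-kY)=N\big(|k|^2+2B\cdot H\big).
\end{equation}
Let $\chi$ be a cutoff equal to $1$ on $\delta\le\rho\le1/\delta$, supported in $\delta/2\le\rho\le2/\delta$, with $|d\chi|\le C/\rho$. Multiply \eqref{eq:SW} by $\chi^2$, integrate by parts, and use
\[
2\chi|d\chi||k||Y|\le\tfrac12\chi^2N|k|^2+2|d\chi|^2|Y|^2/N .
\]
The result is
\[
\int\chi^2N\big(\tfrac12|k|^2+2B\cdot H\big)\le C\int_{\operatorname{supp}d\chi}\rho^{-2}\big(|Y|^2+|B|\big).
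\]
The inner annulus contributes $O(\delta)$, because $Y$ and $B$ are bounded. So does the outer one, because $Y\in L^2$ and $B=O(\rho^{-2})$. Letting $\delta\to0$ and using (H2), we find $k=0$ and $B=0$.

By \eqref{eq:lapse}, $Y$ is now a Killing field of $\bar g$. Since $k=0$, $\bar\nabla Y$ is the tangential part of $\nabla\bK$, and the curvature of $\bar g$ is the tangential part of that of $\bg$. At infinity they are therefore $O(\rho^{-2})$ and $O(\rho^{-3})$ respectively. In particular $|Y|$ is Lipschitz there, and being square integrable it tends to zero.

A Killing field satisfies $|\bar\nabla^2Y|\le C|\overline{\mathrm{Riem}}|\,|Y|\le C\rho^{-3}|Y|$. Integrating twice from infinity along radial lines gives
\[
\sup_{\rho\ge a}|Y|\le\frac Ca\,\sup_{\rho\ge a}|Y|
\]
for large $a$. Thus $Y$ vanishes on an open set, and hence everywhere. This means $\theta=-du$, so that $\bg=-V^2d(t-u)^2+h$, with $B=0$ on the level sets of $t-u$.
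\end{proof}

\section{Electrostatic Spacetimes}

In Sections 5 and 6 the spacetime is electrostatic and (H2) is not used. Operators, areas and volumes refer to $h$ unless stated otherwise. By \eqref{eq:T}, the system \eqref{eq:EM} becomes
\begin{equation}\label{eq:static}
\begin{gathered}
VE=-\nabla\varphi,\qquad \dv D=0,\qquad R_h=4W(s),\qquad \Delta V=2Vp(s),\\
\cS:=\Ric_h-\frac{\nabla^2V}V+\frac{\Delta V}V\,h=2\big((E\cdot D)\,h-E\otimes D\big).
\end{gathered}
\end{equation}
Note that $\cS\ge0$ and $\cS(D,D)=0$. The electrostatic energy, defined as in \cite{TZ} by the current of $\bK$, is
\[
\cE=\frac1{4\pi}\int_\cQ VW(s)\,dv .
\]

\subsection{The mass}

\begin{lem}\label{lem:komar}
We have $V\le1$ and $\displaystyle\madm=\frac1{2\pi}\int_\cQ Vp(s)\,dv$.
\end{lem}

\begin{proof}
By (b), $\int_{S_a}|\nabla V|\,dA\to0$ as $a\to0$. Multiplying $\Delta V\ge0$ by $(V-1-\eta)_+$ and integrating shows that this function vanishes for every $\eta>0$. So $V\le1$.

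The rest is the equality of the Komar and ADM masses. By \cite{MT},
\[
\madm=-\frac1{8\pi}\lim_{a\to\infty}a\int_{S_a}\big(\Ric_h-\tfrac12R_hh\big)(\nu,\nu)\,dA .
\]
By \eqref{eq:static} and (a), the integrand is
\[
\nabla^2V(\nu,\nu)+O(a^{-4})=-\Delta_{S_a}V-\tfrac2a\,\p_\nu V+O(a^{-4}).
\]
Hence $4\pi\madm=\lim_{a\to\infty}\int_{S_a}\p_\nu V\,dA=\int_\cQ\Delta V\,dv$.
\end{proof}

\begin{prop}\label{prop:lower}
$\madm\ge m_*$.
\end{prop}

\begin{proof}
Change $h$ in $\rho<\delta/2$ so that it becomes a smooth complete metric on $\RR^3$. Let $\Gamma_0$ be the boundary of the strictly minimizing hull of the ball $\rho<\delta$, and let $\Gamma_t$ be the weak inverse mean curvature flow issuing from it. Write $\cH$ for mean curvature, and
\[
m_H(\Gamma)=\Big(\frac{|\Gamma|}{16\pi}\Big)^{1/2}\Big(1-\frac1{16\pi}\int_\Gamma\cH^2\Big)
\]
for the Hawking mass. We use the following results of \cite[\S\S1, 3--5, 7]{HI}.
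\begin{itemize}
\item $|\Gamma_0|\le|S_\delta|$ and $\int_{\Gamma_0}\cH^2\le\int_{S_\delta}\cH^2$.
\item The flow exists for all $t\ge0$. Its leaves are compact $C^1$ surfaces enclosing the ball, with $|\Gamma_t|=e^t|\Gamma_0|$. They are connected, because $\RR^3$ is simply connected with one end and $S_\delta$ is connected.
\item For connected leaves, $m_H(\Gamma_t)\ge m_H(\Gamma_0)+(16\pi)^{-3/2}\int_0^t|\Gamma_{t'}|^{1/2}\int_{\Gamma_{t'}}R_h\,dA\,dt'$.
\item $\lim_{t\to\infty}m_H(\Gamma_t)\le\madm$.
\end{itemize}
By (b), $|S_\delta|=O(\delta^2)$ and $\int_{S_\delta}\cH^2=O(1)$, so $m_H(\Gamma_0)\ge-C\delta$. Put $|\Gamma_t|=4\pi r(t)^2$, so that $dt=2\,dr/r$ and $r(0)\le C\delta$. The flux of $D$ through $\Gamma_t$ is $4\pi q$. Since $W$ is increasing and convex,
\[
\int_{\Gamma_t}R_h\,dA=4\int_{\Gamma_t}W(s)\,dA\ge16\pi r^2\,W(q/r^2).
\]
Therefore $\madm\ge-C\delta+\int_{r(0)}^\infty W(q/r^2)\,r^2dr$. Let $\delta\to0$.
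\end{proof}

\subsection{The isoperimetric inequality}

\begin{prop}\label{prop:iso}
Every smooth bounded open set $\Omega$ with $\bar\Omega\subset\cQ$ satisfies
\[
|\p\Omega|^3\ge36\pi\Big(\int_\Omega V\,dv\Big)^2 .
\]
\end{prop}

\begin{proof}
As $a\mapsto a^{2/3}$ is subadditive, we may assume that $\Omega$ is connected. Tildes refer to the optical metric $\tilde h=V^{-2}h$. With $w=\log V$, the formulas for a conformal change give
\begin{equation}\label{eq:conf}
\widetilde\Ric-2\tilde\nabla^2w+2\,dw\otimes dw=\cS\ge0 .
\end{equation}

The completion of $(\cQ,\tilde h)$ is obtained by adding the origin, and any two of its points are joined by a shortest path. A shortest path between points of $\cQ$ avoids the origin. Otherwise it would contain an arc through the origin with both endpoints on $S_\delta$, of length at least $(2-o(1))\delta/V_0$ as $\delta\to0$. By (b) and $(*)$, those endpoints can be joined by a path of length at most $(2\sin(d_\sigma/2)+o(1))\delta/V_0$, a contradiction.

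Let $3c=|\p\Omega|/\int_\Omega V\,dv$, and solve the Neumann problem
\[
\dv(V\nabla u)=3cV\ \text{ in }\Omega,\qquad V\p_\nu u=1\ \text{ on }\p\Omega .
\]
In the optical metric, the normal derivative of $u$ is $1$, and
\begin{equation}\label{eq:neumann}
\tilde\Delta u+2\,\tilde h(\tilde\nabla w,\tilde\nabla u)=3cV^2 .
\end{equation}

For large $L$, let $Z_L$ be the set of $y\in\cQ\setminus\bar\Omega$ with $\tilde d(x,y)<L$ for all $x\in\bar\Omega$. Given $y\in Z_L$, let $x$ minimize $u+\tilde d(\cdot,y)^2/2L$ over $\bar\Omega$. By the boundary condition, this function decreases as one moves inward from $\p\Omega$, so $x\in\Omega$. Let $\gamma:[0,L]\to\cQ$ be a shortest geodesic from $x$ to $y$. It minimizes $u(\gamma(0))+\frac12\int_0^L|\gamma'|_{\tilde h}^2$ among paths from $\Omega$ to $y$.

The first variation gives $\gamma'(0)=\tilde\nabla u(x)$. Thus $y=\Psi(x)$, where $\Psi(x)=\widetilde\exp_x(L\tilde\nabla u)$. Take a parallel orthonormal frame along $\gamma$ whose first vector is tangent to $\gamma$. Let $P(t)$ be the matrix of Jacobi fields with $P(0)=I$ and $P'(0)=\tilde\nabla^2u$, so that $\det P(L)$ is the Jacobian of $\Psi$. The second variation shows that $\det P>0$ on $[0,L)$, as in \cite[\S2]{Bre}.

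The matrix $Q=P'P^{-1}$ is symmetric, and $-Q'-Q^2$ is the curvature matrix, whose first row vanishes. With $z=\frac12(Q_{22}+Q_{33})$ it follows that
\[
Q_{11}'\le-Q_{11}^2,\qquad z'\le-z^2-\tfrac12\widetilde\Ric(\gamma',\gamma').
\]
Define the positive functions $a(t)=\exp\int_0^tQ_{11}$ and $b(t)=V(\gamma(t))\exp\int_0^tz$. Then $V(\gamma)^2\det P=ab^2$ and $a''\le0$. By \eqref{eq:conf},
\[
(V^{-2}b')'=V^{-2}b\,\big(w''-w'^2+z'+z^2\big)\le0 .
\]
(This is the Riccati comparison of \cite{Wy,BF}.) Put
\[
\alpha_1=\frac{Q_{11}(0)}{V(x)^2},\qquad \alpha_2=\frac{w'(0)+z(0)}{V(x)^2},\qquad \Lambda=\int_0^LV(\gamma)^2dt .
\]
Equation \eqref{eq:neumann} says that $\alpha_1+2\alpha_2=3c$. Integrating the two differential inequalities, we obtain the limiting values
\[
0\le a(L)\le1+LV(x)^2\alpha_1,\qquad 0\le b(L)\le V(x)(1+\Lambda\alpha_2).
\]
By Lemma~\ref{lem:komar}, $(\inf V)^2\le\Lambda/L\le1$. The inequality of arithmetic and geometric means now gives
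\[
V(y)^2\det P(L)\le V(x)^4\big(V(x)^{-2}+L\alpha_1\big)\big(L/\Lambda+L\alpha_2\big)^2\le V(x)^4(C+cL)^3 ,
\]
with $C=(\inf V)^{-2}$.

Every $y\in Z_L$ is the image under $\Psi$ of a point at which this bound holds. Since $V^4d\tilde v=V\,dv$, the area formula yields
\[
\int_{Z_L}V^2\,d\tilde v\le(C+cL)^3\int_\Omega V\,dv .
\]
By asymptotic flatness, the left side is at least $(\frac{4\pi}3-o(1))L^3$ as $L\to\infty$. Hence $\frac{4\pi}3\le c^3\int_\Omega V\,dv$, which is the claim.
\end{proof}

\section{Spherical Symmetry}

We now compare integrals of the field with their values in the charged-particle spacetime.

\begin{prop}\label{prop:sym}
Let $\Phi\ge0$ be continuous on $[0,\infty)$, with $\Phi(0)=0$ and $\int_0^\infty\Phi(q/r^2)\,r^2dr<\infty$. Suppose that for each $s_0>0$ there is $\alpha(s_0)>0$ such that
\begin{equation}\label{eq:tangent}
\Phi(s)<\Phi(s_0)+\alpha(s_0)\,W'(s)\,(s-s_0)\qquad\text{for all }s>0,\ s\ne s_0 .
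\end{equation}
Then
\begin{equation}\label{eq:comp}
\frac1{4\pi}\int_\cQ V\Phi(s)\,dv\le\int_0^\infty\Phi(q/r^2)\,r^2dr ,
\end{equation}
and equality holds only for the charged-particle spacetime \eqref{eq:model}.
\end{prop}

\begin{proof}
\emph{Step 1: the inequality.} Normalize $\varphi$ to vanish at infinity. Since $|\nabla\varphi|=VW'(s)\le J$, it has a limit $\varphi_0$ at the origin. It is not constant, because $q\ne0$, and it solves the locally uniformly elliptic equation $\dv\big(\frac s{VW'(s)}\nabla\varphi\big)=0$. By the strong maximum principle its values lie strictly between $0$ and $\varphi_0$. The sign of the flux through a regular level set shows that $\varphi_0>0$.

Thus $\varphi:\cQ\to(0,\varphi_0)$ is proper, and by Sard's theorem its regular values form an open set of full measure. For $0<\lambda<\varphi_0$ define
\[
\Sigma_\lambda=\{\varphi=\lambda\},\qquad
v(\lambda)=\int_{\{\varphi>\lambda\}}V\,dv=\frac{4\pi}3r(\lambda)^3,\qquad s_0(\lambda)=\frac q{r(\lambda)^2}.
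\]
At a regular value we have
\begin{equation}\label{eq:three}
\int_{\Sigma_\lambda}s\,dA=4\pi q,\qquad
-v'(\lambda)=\int_{\Sigma_\lambda}\frac{dA}{W'(s)},\qquad
|\Sigma_\lambda|\ge4\pi r(\lambda)^2 .
\end{equation}
The first relation is Gauss's law and the second is the coarea formula. The third is Proposition~\ref{prop:iso}, applied to $\{\varphi>\lambda,\ \rho>\delta\}$ with $\delta\to0$.

Divide \eqref{eq:tangent} by $W'(s)$ and integrate over $\Sigma_\lambda$. By \eqref{eq:three},
\begin{equation}\label{eq:level}
\int_{\Sigma_\lambda}\frac{\Phi(s)}{W'(s)}\,dA
\le-\Phi(s_0)\,v'+\alpha(s_0)\big(4\pi q-s_0|\Sigma_\lambda|\big)\le-\Phi(s_0)\,v' .
\end{equation}
Now integrate over the regular values. The left side gives $\int V\Phi(s)\,dv$ by the coarea formula, since $\Phi(s)=0$ at critical points of $\varphi$. As $v$ is strictly decreasing, the right side gives at most $4\pi\int_0^\infty\Phi(q/r^2)\,r^2dr$. This proves \eqref{eq:comp}.

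\emph{Step 2: equality gives a foliation.} Suppose equality holds in \eqref{eq:comp}. Then it holds in \eqref{eq:level} for almost every $\lambda$. Because \eqref{eq:tangent} is strict, $s=s_0(\lambda)$ on $\Sigma_\lambda$ for these $\lambda$, and by continuity for all regular values. Gauss's law then gives $|\Sigma_\lambda|=4\pi r^2$.

Let $\mathcal C$ be the closure in $\cQ$ of the union of the regular level sets. Since $s_0(\lambda)$ is positive and increasing, $\mathcal C$ contains no critical point. Off $\mathcal C$, the function $\varphi$ takes only critical values, so it is locally constant by Sard's theorem. Hence $\mathcal C=\{d\varphi\ne0\}$. This set is open, closed and nonempty, so it is all of $\cQ$.

It follows that $\cQ$ is the product of an interval with a level set, which must be a two-sphere. Regard $r$ as a function on $\cQ$, with range $(0,\infty)$. By \eqref{eq:three}, $dr/d\lambda=-1/W'(s)$, so $|\nabla r|=V$. Flowing along the normal $\nu=\nabla r/V$, we can write
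\[
h=V^{-2}dr^2+\gamma_r,\qquad D=\frac q{r^2}\,\nu ,
\]
with metrics $\gamma_r$ on the sphere. At this stage $V$ may still depend on the angles.

\emph{Step 3: the leaves are round.} From $\dv D=0$, the leaves have mean curvature $\cH=2V/r$. Let $\mathring A$ be the trace-free part of their second fundamental form. The variation of mean curvature is
\[
\p_r\cH=-\Delta_\Sigma(V^{-1})-V^{-1}\big(\tfrac12\cH^2+|\mathring A|^2+\Ric_h(\nu,\nu)\big),
\]
while $\cS(\nu,\nu)=0$ reads
\[
\Ric_h(\nu,\nu)=-V^{-1}\Delta_\Sigma V-\cH\,\p_rV .
\]
Substituting $\cH=2V/r$, all radial derivatives cancel and there remains
\[
|\mathring A|^2=2\,\Delta_\Sigma\log V .
\]
Integrating over a leaf gives $\mathring A=0$, and then $V=V(r)$. Hence $\p_r\gamma_r=2\gamma_r/r$, so that $\gamma_r=r^2\gamma_1$, where $\gamma_1$ has area $4\pi$.

The equation $R_h=4W$ now becomes
\[
K_{\gamma_1}=(rV^2)'+2r^2W(q/r^2).
\]
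The left side does not depend on $r$ and the right side does not depend on the angles. Both are therefore constant, and equal to $1$ by Gauss--Bonnet. So $\gamma_1$ is the unit round metric. Since $V$ is bounded, integrating from $r=0$ gives $V^2=f(r)$.
\end{proof}

\begin{lem}\label{lem:tangent}
The function $\Phi=W$ satisfies \eqref{eq:tangent} with $\alpha=1$. If (H3) holds, then $\Phi=p$ satisfies it with $\alpha=\kappa$.
\end{lem}

\begin{proof}
The first claim is the strict convexity of $W$. For the second, $p'=\kappa W'$, where $\kappa$ is positive and nonincreasing and $W'$ is positive and strictly increasing. If $s>s_0$, then $\kappa W'<\kappa(s_0)W'(s)$ on $(s_0,s)$. If $s<s_0$, then $\kappa W'>\kappa(s_0)W'(s)$ on $(s,s_0)$. In both cases, integrating from $s_0$ to $s$ gives \eqref{eq:tangent}.
\end{proof}

\section{Precise Statement of the Main Result}

\begin{thm}\label{thm:main}
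Let the aether law be as in Section 2 and satisfy (H1). Let $(\RR\times\cQ,\bg,\bF)$ be a stationary point-charge spacetime of charge $q$, in the sense of Definition~\ref{def}. Assume either that the law satisfies (H2), or that the spacetime is electrostatic. Then:
\begin{enumerate}
\item The Killing field $\bK$ is hypersurface-orthogonal, and the magnetic field vanishes on the slices orthogonal to it. Moreover $2J|q|<1$.
\item With $m_*$ as in \eqref{eq:m},
\[
\cE\le m_*\le\madm .
\]
If $\cE=m_*$, and in particular if $\cE=\madm$, then the solution is isometric to the charged-particle spacetime \eqref{eq:model} of charge $q$, and the isometry identifies the electromagnetic fields.
\item If (H3) holds, then the solution is the charged-particle spacetime without any further condition. In particular $\sigma$ is round and $\cE=\madm=m_*$.
\end{enumerate}
Conversely, if $0<2J|q|<1$, then \eqref{eq:model} is a stationary point-charge spacetime, and each of its non-radial null geodesics escapes to infinity in both directions.
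\end{thm}

\begin{proof}
Item 1 is Proposition~\ref{prop:static} together with Lemma~\ref{lem:cone}. Item 2 follows from Proposition~\ref{prop:lower} and from Proposition~\ref{prop:sym} with $\Phi=W$.

For item 3, combine Proposition~\ref{prop:lower}, Lemma~\ref{lem:komar}, Proposition~\ref{prop:sym} with $\Phi=p$, and \eqref{eq:virial}:
\[
m_*\le\madm=\frac1{2\pi}\int_\cQ Vp(s)\,dv\le2\int_0^\infty p(q/r^2)\,r^2dr=m_* .
\]
So equality holds in \eqref{eq:comp}, and the solution is \eqref{eq:model}.

That \eqref{eq:model} satisfies Definition~\ref{def} was checked in Section 3. Its null geodesics are treated in Section 8.
\end{proof}

\begin{rem}
For the Einstein--Born--Infeld system the theorem is a complete classification. There is exactly one stationary point-charge spacetime for each charge with $0<2J|q|<1$, namely Hoffmann's, and there is none for larger charges. Within spherical symmetry the critical charge was already known; see \cite{TZ,RT}.
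\end{rem}

\begin{rem}
Condition (H3) enters only through \eqref{eq:tangent} for $\Phi=p$, and may be replaced by that inequality. For laws that violate it we have not excluded non-spherical solutions. By item 2, any such solution would have $\cE<\madm$, so its mass could not be entirely electric. Some hypothesis on the singularity is indispensable: adding a negative constant to $m(r)$ gives further solutions of the same charge, with a stronger singularity \cite{TZ}.
\end{rem}

\section{Null Geodesics}

In \cite{TZ} the absence of trapped null geodesics is proved for small mass-to-charge ratio. We show that it holds whenever $2Jq<1$.

The function $\omega(z)=zW(q/z)$ is convex, since $\omega''=q^2z^{-3}W''(q/z)$, and $\omega(0+)=Jq$. As $m'(r)=\omega(r^2)$,
\[
\frac{m(r)}r=\int_0^1\omega(r^2\xi^2)\,d\xi\le\int_0^1\big((1-\xi^2)Jq+\xi^2\omega(r^2)\big)\,d\xi=\frac23Jq+\frac13m'(r).
\]
Consequently
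\[
\frac d{dr}\frac f{r^2}=-\frac2{r^3}\Big(1-\frac{3m}r+m'\Big)\le-\frac{2(1-2Jq)}{r^3}<0 ,
\]
and $f/r^2$ decreases from $+\infty$ to $0$. A null geodesic with energy $e>0$ and angular momentum $j\ne0$ satisfies $\dot r^2=e^2-j^2f/r^2$. The right side has exactly one zero, which is simple, and tends to $e^2$ at infinity. The geodesic therefore has a single point of closest approach and reaches infinity in both directions. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
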